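\documentclass[11pt]{article}
\usepackage{xspace,amsmath,amssymb,fullpage,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\BIP}{\textsf{BIP2}\xspace}
\newcommand{\BIPLP}{\textsf{BIP2 Above LP}\xspace}
\newcommand{\VC}{\textsf{Vertex Cover}\xspace}
\newcommand{\VCLP}{\textsf{Vertex Cover Above LP}\xspace}
\newcommand{\OCT}{\textsf{Odd Cycle Transversal}\xspace}
\newcommand{\ASAT}{\textsf{Almost 2-SAT}\xspace}
\newcommand{\SAT}{\textsf{2-SAT}\xspace}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\opt}{\mathbf{opt}}
\newcommand{\lp}{\mathbf{lp}}
\newcommand{\calI}{\mathcal{I}}

\begin{document}
\title{Linear-Time FPT Algorithms via 2-SAT on Residual Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
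\maketitle

\begin{abstract}
Iwata, Oka, and Yoshida showed that weighted \VCLP can be solved in $O(4^k(|V|+|E|))$ time once half-integral optimal primal and dual solutions are available.
Before every branching, their algorithm uses the Nemhauser--Trotter theorem to shrink the graph until the all-half vector is the only LP optimum.

We give a simpler proof in which nothing is shrunk and no LP optimum is maintained.
We read the residual network of a flow as a \SAT formula.
A satisfying assignment solves the problem.
If there is none, the standard \SAT algorithm exhibits a contradictory variable, and either value of this variable lets one more unit of flow through.
The proof needs only a half-integral feasible dual solution.
The same algorithm applies directly to \OCT, \ASAT, and the integer programs \BIP, without a reduction to \VC.
\end{abstract}

\section{Introduction}\label{sec:intro}
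An NP-hard problem may still be easy on instances where some parameter $k$ is small.
It is \emph{fixed parameter tractable (FPT)} if instances of size $n$ can be solved in $f(k)n^{O(1)}$ time.
The most attractive bounds of this kind have a single exponential $f$ and are linear in $n$.
This paper is about how little is needed to prove one such bound.

\OCT asks for the fewest vertices to delete from a graph to make it bipartite, and \ASAT asks for the fewest clauses to delete from a 2-CNF to make it satisfiable.
They were shown to be FPT by Reed, Smith, and Vetta~\cite{RSV04} and by Razgon and O'Sullivan~\cite{RO09}, respectively.
Both reduce to \VCLP, that is, to \VC parameterized by the excess of the optimum over the LP bound.
Lokshtanov~et~al.~\cite{LNRRS14} solved the unweighted version of this problem in $2.3146^kn^{O(1)}$ time.

The main result of Iwata, Oka, and Yoshida~\cite[Theorem~2]{IOY14} is that weighted \VCLP can be solved in $O(4^k(|V|+|E|))$ time, given half-integral optimal primal and dual solutions.
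We give a short proof of it in the following form, whose hypothesis is slightly weaker.

\begin{theorem}\label{thm:vc}
Let $G=(V,E)$ be a graph with vertex weights $w:V\to\bbN$, and let $\opt(G)$ be the minimum weight of a vertex cover.
Given any half-integral feasible solution $y$ of the dual LP, we can find a minimum-weight vertex cover in $O(4^k(|V|+|E|))$ time, where $k=\opt(G)-\sum_{e\in E}y_e$.
\end{theorem}

Taking $y$ optimal gives their theorem.
Through a chain of reductions to \VC, they extended it to Hochbaum's class \BIP of integer programs~\cite{Hochbaum02}, which is defined in Appendix~\ref{sec:binary}.
Our algorithm handles these programs directly, so we also recover the two consequences below~\cite[Theorem~3 and Corollary~1]{IOY14}.
The first covers \OCT and \ASAT.

\begin{theorem}\label{thm:binary}
A Binary \BIP instance with $n$ variables, $m$ constraints, and optimal value $k$ can be solved in $O(4^k(n+m))$ time.
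\end{theorem}

\begin{theorem}\label{thm:bip}
Let $\calI$ be a \BIP instance with $n$ variables and $m$ constraints whose optimal value exceeds that of its LP relaxation by $k$.
Given half-integral optimal primal and dual solutions of the relaxation, we can solve $\calI$ in $O(4^k(n+m))$ time.
\end{theorem}

In each theorem, $k$ need not be known in advance.
If a budget $k$ is given instead, the corresponding decision problem is solved within the same bound.

\paragraph{Proof Sketch.}
The usual flow network for \VC has two nodes for each vertex $v$, which we regard as the literals $x_v$ and $\bar x_v$.
A vertex cover is then a cut whose capacity is twice its weight, and $y$ gives a flow that falls short of the best such cut by $2k$.
A cover meets the flow bound exactly when no residual edge leads from a true literal to a false one.
This is a \SAT instance.
If it is unsatisfiable, some literal $p$ and its negation imply each other.
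By the symmetry of the network, no cut that meets the flow bound can separate $p$ from $\bar p$, even among cuts that do not come from covers.
So whichever of the two we tie to the source, tying the other to the sink, the flow can be increased by one.
We obtain a binary search tree of depth $2k$ with linear work at each node.

\paragraph{Related Work:}
The algorithm of~\cite{IOY14} branches on an arbitrary edge, and it must first make sure that every such branching raises the LP value.
To do so, it extracts a primal optimum from a maximum flow and removes the integral part by the persistence theorem of Nemhauser and Trotter~\cite{NT75}.
It then relates independent sets $S$ with $w(S)=w(N(S))$ to strongly connected components, removes these sets and their neighbors, and shows that the flow stays maximum.
The generalizations by Iwata, Wahlstr\"om, and Yoshida~\cite{IWY16} and by Iwata, Yamaguchi, and Yoshida~\cite{IYY18} also combine persistence with the computation of an extremal optimum of the relaxation.
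The parallel algorithm of Bannach, Skambath, and Tantau~\cite{BST22} builds on the analysis in~\cite{IOY14}.
In our proof, Lemma~\ref{lem:branch} replaces all of these steps.

The closest approach that avoids the LP is the $O(4^kk^4(n+m))$-time algorithm for \ASAT by Ramanujan and Saurabh~\cite{RS14}.
It already uses the symmetry of cuts in the implication graph, and literals that are strongly connected to their negations.
It then computes inclusion-wise maximal sides of minimum separators, applies a reduction rule, and branches on separator edges.
We need none of these three operations.

Our ingredients are classical.
The network and its initial flow are those of~\cite{NT75,IOY14}, and the description of minimum cuts as closed sets of a residual graph is due to Picard and Queyranne~\cite{PQ80}.
Using \SAT to test whether the lower bound is attained, which is the case $k=0$, goes back to Gavril~\cite{Gavril77} and to~\cite{BHS84,HHS84}.
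Networks on literals, their strongly connected components, and trying both values of a variable are familiar from quadratic pseudo-Boolean optimization~\cite{BH02,BHT06}.
What we add is the observation that a failed test supplies a variable on which both branches gain, so that repeating the test is the whole algorithm.

\paragraph{Organization:}
Section~\ref{sec:preliminaries} fixes notation and recalls two textbook facts, with proofs.
Section~\ref{sec:vc} proves Theorem~\ref{thm:vc}.
Theorems~\ref{thm:binary} and~\ref{thm:bip} are proved in Appendices~\ref{sec:binary} and~\ref{sec:bip}, which are not needed for Theorem~\ref{thm:vc}.

\section{Preliminaries}\label{sec:preliminaries}
We write $\bbN=\{0,1,2,\ldots\}$ and $\bbN_{1/2}=\{0,\frac12,1,\ldots\}$.
As in~\cite{IOY14}, an arithmetic operation on weights counts as one step.

Let $W$ be the set of \emph{literals} over some Boolean variables: the variables, their negations, and the constants $s$ (true) and $t=\bar s$ (false).
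A \emph{cut} is a set $S\subseteq W$ with $s\in S$ and $t\notin S$.
Its \emph{mirror} is the cut $S^*=\{p\in W\mid \bar p\notin S\}$.
We identify an \emph{assignment} with its set of true literals, so the assignments are exactly the cuts with $S=S^*$.
A pair $(p,q)$ \emph{leaves} $S$ if $p\in S$ and $q\notin S$.
From the definitions,
\begin{equation}\label{eq:mirror}
(\bar q,\bar p)\text{ leaves }S\iff(p,q)\text{ leaves }S^*.
\end{equation}

A \emph{network} is a capacity function $c:W\times W\to\bbN_{1/2}\cup\{\infty\}$.
Its \emph{edges} are the pairs of positive capacity, stored in adjacency lists, and its \emph{size} is $|W|$ plus the number of edges.
The \emph{capacity} $c(S)$ of a cut is the total capacity of the edges leaving it.

To \emph{add an implication $p\to q$ of weight $d$} means to add $d$ to $c(p,q)$ and then to $c(\bar q,\bar p)$.
By~\eqref{eq:mirror}, a network built from implications has $c(S)=c(S^*)$ for every cut, and the capacity of an assignment is twice the total weight of the implications it violates.

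A \emph{flow} is a function $f:W\times W\to\bbN_{1/2}$ with $f\le c$ that is conserved at every literal other than $s$ and $t$.
Its \emph{amount} $|f|$ is the net flow out of $s$, which is also the net flow out of any cut.
Hence the \emph{residual network} $c_f(p,q)=c(p,q)-f(p,q)+f(q,p)$ satisfies
\begin{equation}\label{eq:residual}
c_f(S)=c(S)-|f|\quad\text{for every cut }S.
\end{equation}

\begin{lemma}[Augmenting paths~\cite{FF56}]\label{lem:augment}
If every cut of a network has capacity at least $1$, then in linear time we can modify the network so that the capacity of every cut drops by exactly $1$ (where $\infty-1=\infty$).
Every new edge is the reverse of an old one.
\end{lemma}
\begin{proof}
No edge leaves the set of literals reachable from $s$.
This set is therefore not a cut, so it contains $t$.
Send $\frac12$ along an $s$-$t$ path and pass to the residual network.
By~\eqref{eq:residual}, every cut drops by $\frac12$ and remains positive, so we can do this a second time.
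\end{proof}

The \emph{implication graph} $H(c)$ is the directed graph on $W$ consisting of the edge $(t,s)$ and, for each edge $(p,q)$ of $c$, the edges $(p,q)$ and $(\bar q,\bar p)$.
A literal $p$ is \emph{contradictory} if $p$ and $\bar p$ are reachable from each other in $H(c)$.
In that case $\bar p$ is contradictory as well.

\begin{lemma}[\SAT~\cite{APT79}]\label{lem:sat}
Given a network, we can find in linear time an assignment of capacity $0$ or a contradictory literal.
\end{lemma}
\begin{proof}
Number the strongly connected components of $H(c)$ in topological order, and let $\pi(p)$ be the number of the component of $p$.
If no literal is contradictory, then $S=\{p\mid\pi(p)>\pi(\bar p)\}$ contains exactly one literal of each complementary pair.
An edge $(p,q)$ of $H(c)$ with $p\in S$ has $\pi(q)\ge\pi(p)>\pi(\bar p)\ge\pi(\bar q)$, so $q\in S$.
The edge $(t,s)$ thus forces $s\in S$, and the other edges give $c(S)=0$.
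\end{proof}

\section{A Linear-Time FPT Algorithm for \VCLP}\label{sec:vc}
We call a network \emph{balanced} if
\[
c(S)=c(S^*)\in\bbN\cup\{\infty\}\quad\text{for every cut }S.
\]
This is a condition on cuts only; the capacities of single edges need not be symmetric or integral.
We first show how to branch in a balanced network, then give the search, and finally apply it to \VC.

\paragraph{Part (I): Branching.}
The following lemma is the heart of the proof.

\begin{lemma}\label{lem:branch}
Let $p$ be a contradictory literal of a balanced network $c$.
In linear time, we can compute a balanced network $c^p$ such that, for every cut $S$,
\begin{equation}\label{eq:branch}
c^p(S)=\begin{cases}
c(S)-1&(p\in S\text{ and }\bar p\notin S),\\
\infty&(\text{otherwise}).
\end{cases}
\end{equation}
\end{lemma}
\begin{proof}
Let $S$ be a cut with $p\in S$ and $\bar p\notin S$.
Since $H(c)$ has a path from $p$ to $\bar p$, some edge of $H(c)$ leaves $S$, and this edge is not $(t,s)$.
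By~\eqref{eq:mirror}, some edge of $c$ leaves $S$ or $S^*$.
As $c$ is balanced, it follows that $c(S)\ge1$.

Now raise the capacities of $(s,p)$ and $(\bar p,t)$ to $\infty$.
The cuts just considered keep their capacities, and all other cuts become infinite.
Hence Lemma~\ref{lem:augment} applies, and it yields a network satisfying~\eqref{eq:branch}.
This network is balanced because the condition ``$p\in S$ and $\bar p\notin S$'' is unchanged when $S$ is replaced by $S^*$.
\end{proof}

\paragraph{Part (II): Search.}
For a balanced network $c$ and $K\in\bbN$, the procedure $\textsc{Search}(c,K)$ looks for an assignment of capacity at most $K$.
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item Apply Lemma~\ref{lem:sat}. If it finds an assignment, return it. Otherwise, let $p$ be the contradictory literal found.
\item If $K=0$, return NO.
\item Call $\textsc{Search}(c^p,K-1)$ and $\textsc{Search}(c^{\bar p},K-1)$. Return an assignment found by either call, or NO if both fail.
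\end{enumerate}

\begin{proposition}\label{prp:search}
Let $c$ be a balanced network of size $N$.
In $O(2^KN)$ time, $\textsc{Search}(c,K)$ returns an assignment of capacity at most $K$ or correctly reports that there is none.
Consequently, if the minimum capacity $\mu$ of an assignment is finite, we can find an assignment attaining it in $O(2^\mu N)$ time.
\end{proposition}
\begin{proof}
An assignment returned in Step~1 has capacity $0$.
Suppose that Step~1 finds $p$ instead.
Every assignment $S$ contains exactly one of $p$ and $\bar p$, so~\eqref{eq:branch} gives
\[
c(S)=1+\min\{c^p(S),\,c^{\bar p}(S)\}.
\]
This justifies Step~2 and, by induction on $K$, Step~3.

Up to reversal, every edge that ever appears is an edge of the input network or is incident to $s$ or $t$.
So all networks have size $O(N)$, and each of the fewer than $2^{K+1}$ calls does $O(N)$ work.
For the last claim, try $K=0,1,2,\ldots$ until the search succeeds.
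\end{proof}

\paragraph{Part (III): The initial network.}
A half-integral feasible solution of the dual LP of \VC is a vector $y\in\bbN_{1/2}^E$ with $\sum_{e\ni v}y_e\le w(v)$ for all $v\in V$.

\begin{proof}[Proof of Theorem~\ref{thm:vc}]
Take a variable $x_v$ for each $v\in V$.
Build a network $c$ from the implications $x_v\to t$ of weight $w(v)$ for $v\in V$, and $\bar x_u\to x_v$ of weight $\infty$ for $\{u,v\}\in E$.
An assignment $S$ has finite capacity exactly when $C=\{v\mid x_v\in S\}$ is a vertex cover, and then $c(S)=2w(C)$.

For each $e=\{u,v\}\in E$, send $y_e$ along each of the paths $(s,\bar x_u,x_v,t)$ and $(s,\bar x_v,x_u,t)$.
Since $y$ is feasible, this is a flow $f$, and its amount is the integer $2\sum_ey_e$.
By~\eqref{eq:residual}, the network $c_f$ is balanced.
Its minimum-capacity assignments correspond to the minimum-weight vertex covers and have capacity $2\opt(G)-2\sum_ey_e=2k$.
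Proposition~\ref{prp:search} finds one in $O(2^{2k}(|V|+|E|))$ time.
\end{proof}

\newpage
\section*{Appendix}
\appendix

\section{A Linear-Time FPT Algorithm for Binary \BIP}\label{sec:binary}
An instance of \BIP is an integer program
\[
\begin{array}{lll}
\text{minimize}&\displaystyle\sum_{i\in V}w_ix_i+\sum_{e\in E_1}d_ez_e\\
\text{subject to}&a_ex_i+b_ex_j+z_e\ge\gamma_e&\text{for }e=(i,j)\in E_1,\\
&a_ex_i+b_ex_j\ge\gamma_e&\text{for }e=(i,j)\in E_2,
\end{array}
\]
in variables $x_i,z_e\in\bbN$, with data $w_i,d_e\in\bbN$, $a_e,b_e\in\{-1,0,1\}$, and $\gamma_e\in\bbZ$.
In \emph{Binary} \BIP, the variables range over $\{0,1\}$.
For this case we need no LP at all.

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
For each $i\in V$, add the implication $x_i\to t$ of weight $w_i$.
For each constraint $e=(i,j)$ and each $(\alpha,\beta)\in\{0,1\}^2$, add the implication $(x_i=\alpha)\to(x_j\ne\beta)$.
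Its weight is the cheapest way of satisfying $e$ when $(x_i,x_j)=(\alpha,\beta)$.
That is, the weight is $0$ if $a_e\alpha+b_e\beta\ge\gamma_e$, it is $d_e$ if $e\in E_1$ and $a_e\alpha+b_e\beta=\gamma_e-1$, and it is $\infty$ otherwise.

The resulting network is balanced and has size $O(n+m)$.
The capacity of an assignment $x$ is twice the least value of a feasible solution $(x,z)$, or $\infty$ if there is none.
Apply Proposition~\ref{prp:search} with $\mu=2k$.
\end{proof}

For the two motivating problems, the network can be written down at once.

\begin{example}[\ASAT]
Each clause $p\vee q$ becomes the implication $\bar p\to q$ of weight $1$.
\end{example}

\begin{example}[\OCT]
Let the variables $l_v$ and $r_v$ say that the vertex $v$ may be placed on the left and on the right, respectively.
Each vertex gives the implication $\bar l_v\to r_v$, weighted by the cost of deleting $v$.
Each edge $\{u,v\}$ gives the implications $l_u\to\bar l_v$ and $r_u\to\bar r_v$ of weight $\infty$.
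\end{example}

\section{A Linear-Time FPT Algorithm for \BIPLP}\label{sec:bip}
Here we prove Theorem~\ref{thm:bip}.
Let $(x^*,z^*)$ and $y$ be the given primal and dual optima, and let $\lp$ be their common value.
We rewrite the objective using $y$, restrict each variable to at most two values using $x^*$, and read off a balanced network.
We write $\tau^+=\max\{\tau,0\}$ and use the convention $\infty\cdot0=0$.

\paragraph{Part (I): The objective.}
For each constraint $e=(i,j)$, let $\ell_e(x)=\gamma_e-a_ex_i-b_ex_j$, and put $d_e=\infty$ if $e\in E_2$.
That $y$ is a dual solution of value $\lp$ means that $0\le y_e\le d_e$ and that
\[
\sum_iw_ix_i+\sum_ey_e\ell_e(x)=\lp+\sum_i\rho_ix_i
\]
holds identically in $x$, for some numbers $\rho_i\ge0$.
Call the triples $(\ell_e,d_e,y_e)$ \emph{terms}, and add the two further terms $(x_i,w_i,w_i)$ and $(-x_i,\infty,\rho_i)$ for each $i\in V$.
From now on, $e$ ranges over all terms, so that
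\begin{equation}\label{eq:dual}
\sum_ey_e\ell_e(x)=\lp\quad\text{for all }x\in\bbR^V.
\end{equation}

For a given $x$, the best choice of $z_e$ is $\ell_e(x)^+$.
Solving $\calI$ therefore amounts to minimizing $g(x)=\sum_ed_e\ell_e(x)^+$ over $\bbZ^V$.
By~\eqref{eq:dual},
\[
g(x)-\lp=\sum_e\psi_e(x),\qquad\text{where}\quad
\psi_e(x)=(d_e-y_e)\,\ell_e(x)^++y_e\,(-\ell_e(x))^+\ge0.
\]
As $g(x^*)=\lp$, every $\psi_e$ vanishes at $x^*$.
In particular,
\begin{equation}\label{eq:slack}
\text{if }\ell_e(x^*)\ne0\text{, then }y_e\in\{0,d_e\}\text{, and so }y_e\text{ is an integer.}
\end{equation}

\paragraph{Part (II): The domain.}
Call $x_i$ \emph{fractional} if $x_i^*\notin\bbZ$.
Each $\ell_e$ is an integer plus at most two summands of the form $\pm x_i$.
Let $h_e$ count the summands whose variable is fractional.
The term $e$ is \emph{critical} if $h_e=2$ and $\ell_e(x^*)=0$.
Since $\ell_e(x^*)\equiv h_e/2\pmod1$, we have
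\begin{equation}\label{eq:far}
|\ell_e(x^*)|\ge h_e/2\quad\text{for every non-critical }e.
\end{equation}
Let $B=\{x\in\bbZ^V\mid |x_i-x_i^*|\le\frac12\text{ for all }i\}$.
The second claim below is a form of the rounding lemma in~\cite[Appendix~B]{IOY14}, for which the dual solution gives a shorter proof.

\begin{lemma}\label{lem:box}
If $e$ is non-critical, then $\psi_e$ vanishes on $B$.
Moreover, the minimum of $g$ over $\bbZ^V$ is attained in $B$.
\end{lemma}
\begin{proof}
For $x\in B$, we have $|\ell_e(x)-\ell_e(x^*)|\le h_e/2$.
If $e$ is non-critical, then~\eqref{eq:far} shows that $\ell_e(x)$ is a non-negative multiple of $\ell_e(x^*)$, so $\psi_e(x)=0$.

Next, let $x\in\bbZ^V$, and let $x'$ be the point of $B$ nearest to $x$.
It suffices to show that $\psi_e(x')\le\psi_e(x)$ for each critical $e$.
Write $\ell_e(x)=\alpha+\beta$, where $\alpha$ and $\beta$ are the changes of the two summands from $x^*$ to $x$.
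Then $|\alpha|,|\beta|\ge\frac12$ and $\ell_e(x')=\frac12(\operatorname{sgn}\alpha+\operatorname{sgn}\beta)$.
This number is $0$ if the signs differ, and it lies between $0$ and $\alpha+\beta$ if they agree.
In both cases $\psi_e(x')\le\psi_e(x)$.
\end{proof}

\paragraph{Part (III): The network.}
For each fractional $x_i$, take the Boolean variable $\xi_i=x_i-\lfloor x_i^*\rfloor$.
The assignments to these variables correspond to the points of $B$.
On $B$ we have $x_i-x_i^*=\xi_i-\frac12=\frac12-\bar\xi_i$.
Hence, for a critical term $e=(i,j)$, we can write $\ell_e=p_e-q_e$ on $B$, where $p_e$ is a literal of $\xi_i$ and $q_e$ is a literal of $\xi_j$.
Build a network $c$ by adding, for each critical $e$, the implications
\[
p_e\to q_e\ \text{ of weight }d_e-y_e,\qquad q_e\to p_e\ \text{ of weight }y_e.
\]
Their violated weight is exactly $\psi_e(x)$.
By Lemma~\ref{lem:box}, the assignment corresponding to $x\in B$ has capacity $2(g(x)-\lp)$, and the minimum of this quantity is $2k$.

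\begin{lemma}\label{lem:balanced}
The network $c$ is balanced.
\end{lemma}
\begin{proof}
As $c$ is built from implications, we only have to show that every finite $c(S)$ is an integer.
Let $S$ be a cut of finite capacity, and let $n_i=|S\cap\{\xi_i,\bar\xi_i\}|$.
We compute modulo $1$, noting that $y_e\equiv-y_e$.

Consider a critical term $e=(i,j)$.
Its two edges between $p_e$ and $q_e$ contribute $y_e$ or $d_e-y_e\equiv y_e$ to $c(S)$ if exactly one of these literals is in $S$, and nothing otherwise.
The same holds for $\bar p_e$ and $\bar q_e$.
So the contribution of $e$ is congruent to $y_e(n_i+n_j)$.
Summing up, we get $c(S)\equiv\sum_in_i\sigma_i$, where $i$ ranges over the fractional variables and $\sigma_i$ is the coefficient of $x_i$ in $\sum_{e\text{ critical}}y_e\ell_e$.

By~\eqref{eq:dual}, $-\sigma_i$ is the coefficient of $x_i$ in $\sum_{e\text{ non-critical}}y_e\ell_e$.
A non-critical term containing a fractional variable has $\ell_e(x^*)\ne0$ by~\eqref{eq:far}, so its $y_e$ is an integer by~\eqref{eq:slack}.
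Thus every $\sigma_i$ is an integer, and so is $c(S)$.
\end{proof}

The network is constructed in $O(n+m)$ time.
Proposition~\ref{prp:search} with $\mu=2k$ now finds a minimizer of $g$ in $O(4^k(n+m))$ time, which proves Theorem~\ref{thm:bip}.

\end{document}
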